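\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal rates for linear and Bellman equations]{Optimal rates of convergence in periodic homogenization of linear and Bellman equations in non-divergence form}
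\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Periodic homogenization; non-divergence form equations; Bellman equations; optimal rates of convergence}
\subjclass[2020]{35B27, 35B40, 35J25, 35J60, 49L25}

\begin{abstract}
In periodic homogenization of linear elliptic equations in non-divergence form, the optimal rate of convergence is known to be $O(\ep)$ generically and $O(\ep^2)$ in special cases.
We prove that the optimal rate $O(\ep)$ holds for concave and convex fully nonlinear uniformly elliptic equations $-F(D^2u^\ep,x/\ep)=f(x)$.
The operator need not be differentiable, and the effective solution need not have third derivatives.
We also show that the error is never $o(\ep^2)$ unless it vanishes identically.
For linear equations, we obtain the first order expansion with remainder $O(\ep^2)$ for $W^{2,n}$ source terms and $C^{2,\al}$ boundary data and domains, and we show that it fails for $C^{1,\beta}$ source terms, $\beta<1$, and for $C^2$ boundary data.
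All upper bounds are independent of the regularity of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the homogenization error for uniformly elliptic equations in non-divergence form with periodic coefficients.
Let $n\geq 2$, $\al\in(0,1)$, and let $U\subset\R^n$ be a bounded domain with $C^{2,\al}$ boundary.
For $\ep\in(0,1]$, we consider
\begin{equation}\label{D-ep}
\begin{cases}
-F\left(D^2u^\ep,\frac{x}{\ep}\right)=f(x) \qquad &\text{ in } U,\\
u^\ep=g \qquad &\text{ on } \partial U.
\end{cases}
\end{equation}
The operator $F:\cS^n\times\R^n\to\R$ satisfies the following conditions, where $0<\lam\leq\Lam$.
\begin{itemize}
\item[(A1)] $F$ is $\Z^n$-periodic in $y$, and $\lam\tr N\leq F(M+N,y)-F(M,y)\leq\Lam\tr N$ whenever $N\geq 0$.
\item[(A2)] $M\mapsto F(M,y)$ is concave for every $y$.
\item[(A3)] $|F(M,y)-F(M,y')|\leq L_0(1+|M|)|y-y'|^\gam$ for some $L_0>0$, $\gam\in(0,1)$.
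\end{itemize}
Convex operators reduce to concave ones by passing to $-F(-M,y)$ and $-u^\ep$.
Condition (A3) serves only to make solutions classical, and our upper bounds do not depend on $L_0$ or $\gam$.
The model examples are the linear and the Bellman operators,
\[
F(M,y)=a_{ij}(y)M_{ij} \qquad\text{and}\qquad F(M,y)=\inf_{\nu}\left\{a^\nu_{ij}(y)M_{ij}+b^\nu(y)\right\}.
\]
Repeated indices are summed throughout.

\medskip

For each $M\in\cS^n$, there is a unique constant $\ol F(M)$ for which the cell problem
\begin{equation}\label{cell}
F\left(M+D_y^2v(y,M),y\right)=\ol F(M) \quad\text{ in }\T^n,\qquad v(0,M)=0,
\end{equation}
has a solution, the {\it corrector} $v(\cdot,M)$.
The uniform limit $u$ of $u^\ep$ solves
\begin{equation}\label{D-0}
\begin{cases}
-\ol F(D^2u)=f(x) \qquad &\text{ in } U,\\
u=g \qquad &\text{ on } \partial U.
\end{cases}
\end{equation}
See Evans \cite{Ev}.

In the linear case $F(M,y)=a_{ij}(y)M_{ij}$, with $A=(a_{ij})$ symmetric, we have $\ol F(M)=\ol a_{ij}M_{ij}$ and $v(y,M)=v^{kl}(y)M_{kl}$, where $a_{ij}v^{kl}_{y_iy_j}=\ol a_{kl}-a_{kl}$.
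Let $r$ be the invariant measure of $A$, that is, the probability density on $\T^n$ with $(a_{ij}r)_{y_iy_j}=0$.
Set
\[
c^{kl}_j=\int_{\T^n}a_{ij}(y)v^{kl}_{y_i}(y)r(y)\,dy,\qquad h=c^{kl}_ju_{x_jx_kx_l},
\]
and let $z$ be the weak solution to
\begin{equation}\label{z-0}
\begin{cases}
-\ol a_{ij}z_{x_ix_j}=-h \qquad &\text{ in } U,\\
z=0 \qquad &\text{ on } \partial U.
\end{cases}
\end{equation}
The $O(\ep)$ rate for linear equations goes back to Bensoussan, Lions, Papanicolaou \cite{BLP}.
Its optimality was settled by Guo, Tran, Yu \cite[Theorem 1.2]{GTY}.
We quote their theorem under the weaker assumptions found later by Sprekeler, Tran \cite{ST1} and Guo, Sprekeler, Tran \cite{GST}.

\begin{thm}[\cite{GTY,ST1,GST}]\label{thm:known}
Assume that $F$ is linear, $\partial U$ is smooth, $f\in W^{3,q}(U)$, and $g\in W^{5,q}(U)$ for some $q>n$.
Then, for some $C$ independent of $\ep$,
\[
\|u^\ep-u+2\ep z\|_{L^\infty(U)}\leq C\ep^2.
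\]
Hence $\|u^\ep-u\|_{L^\infty(U)}$ is $O(\ep^2)$ if $h\equiv0$, and is of exact order $\ep$ otherwise.
\end{thm}

For an open and dense set of matrices $A$, there are smooth $f,g$ with $h\not\equiv0$ \cite{GTY,GST}.
The constants in the proofs of Theorem \ref{thm:known} involve the regularity of $A$, through bounds on the gradients of the correctors.
For discontinuous coefficients satisfying the Cordes condition, see Sprekeler \cite{Sp}.

Less is known when $F$ is nonlinear.
Caffarelli, Souganidis \cite{CS} obtained an algebraic rate with a non-explicit exponent.
For Bellman equations, Camilli, Marchi \cite{CM} and Marchi \cite{Ma} obtained algebraic rates with exponents below one, limited by the H\"older regularity of $D^2u$.
Kim, Lee \cite[Main Theorem II]{KL1} reached the rate $O(\ep)$ for concave $F$ of class $C^{2,1}$, with $g$ and $\partial U$ of class $C^{4,1}$.
Their assumption already excludes $F(M,y)=\min\{a^1_{ij}(y)M_{ij},a^2_{ij}(y)M_{ij}\}$ with smooth coefficients.
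More recently, Sprekeler, Tran \cite{ST2} quantified the homogenization of Bellman and Isaacs equations under a Cordes condition, and Jin, Li, Tran, Tu \cite{JLTT1,JLTT2} found optimal rates for the Monge--Amp\`ere and $k$-Hessian equations.

A Bellman operator is in general only Lipschitz in $M$, and the Evans--Krylov theory gives only a small H\"older exponent for $D^2u$.
The two-scale expansion, on the other hand, produces an error of size $\ep|D^3u|$.
As far as we know, it has been open whether the rate $O(\ep)$ holds under (A1)--(A3) alone.

\subsection{Main results}

We improve Theorem \ref{thm:known} in two directions.
The first is that its optimal rate holds for the whole class (A1)--(A3).

\begin{thm}\label{thm:main1}
Assume {\rm(A1)--(A3)}, $f\in C^{1,1}(\ol U)$, and $g\in C^{2,\al}(\partial U)$.
\begin{itemize}
\item[(i)] There exists $C>0$, depending only on $n,\lam,\Lam,\al,U$ and on upper bounds for $\|F(0,\cdot)\|_{L^\infty}$, $\|f\|_{C^{1,1}}$, $\|g\|_{C^{2,\al}}$, such that
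\begin{equation}\label{rate}
\|u^\ep-u\|_{L^\infty(U)}\leq C\ep\qquad\text{ for all }\ep\in(0,1].
\end{equation}
\item[(ii)] If $-F(D^2u(x),y)=f(x)$ for all $(x,y)\in U\times\T^n$, then $u^\ep=u$ for all $\ep$.
Otherwise,
\[
\liminf_{\ep\to0}\ep^{-2}\|u^\ep-u\|_{L^\infty(U)}>0.
\]
\end{itemize}
\end{thm}

The linear examples in \cite{GTY} show that neither exponent can be improved.
Our second result contains Theorem \ref{thm:known}.
It needs fewer derivatives of $f$, $g$, and $\partial U$, and its constant depends on $A$ only through $\lam,\Lam$.

\begin{thm}\label{thm:main2}
Let $F(M,y)=a_{ij}(y)M_{ij}$, where $A$ is periodic, H\"older continuous, and $\lam I_n\leq A\leq\Lam I_n$.
Assume that $f\in W^{2,n}(U)$ and $g\in C^{2,\al}(\partial U)$.
Then, there exists $C=C(n,\lam,\Lam,\al,U)$ such that, for all $\ep\in(0,1]$,
\begin{equation}\label{expansion}
\|u^\ep-u+2\ep z\|_{L^\infty(U)}\leq C\ep^2\left(\|f\|_{W^{2,n}(U)}+\|g\|_{C^{2,\al}(\partial U)}\right).
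\end{equation}
\end{thm}

This determines the exact order of the error for each individual choice of data.

\begin{cor}\label{cor:three}
In the setting of Theorem \ref{thm:main2}, exactly one of the following holds.
\begin{itemize}
\item[(a)] $h\not\equiv0$, and $\ep^{-1}\|u^\ep-u\|_{L^\infty(U)}\to2\|z\|_{L^\infty(U)}>0$.
\item[(b)] $h\equiv0$, $(a_{ij}(y)-\ol a_{ij})u_{x_ix_j}(x)\not\equiv0$, and $\ep^{-2}\|u^\ep-u\|_{L^\infty(U)}$ stays between two positive constants for small $\ep$.
\item[(c)] $(a_{ij}(y)-\ol a_{ij})u_{x_ix_j}(x)\equiv0$, and $u^\ep=u$ for all $\ep$.
\end{itemize}
\end{cor}

The number of derivatives of $f$ and $g$ in Theorem \ref{thm:main2} cannot be lowered.

\begin{prop}\label{prop:sharp}
Let $U$ be the unit disk in $\R^2$.
In each of the following classes of data, there are $f,g$ and a smooth $A$ with $c^{kl}_j=0$ for all $j,k,l$, such that $\limsup_{\ep\to0}\ep^{-2}\|u^\ep-u\|_{L^\infty(U)}=\infty$:
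\begin{itemize}
\item[(a)] $g=0$, and $f\in C^{1,\beta}(\ol U)$ for every $\beta<1$;
\item[(b)] $f=0$, and $g\in C^2(\partial U)$.
\end{itemize}
\end{prop}

\begin{rem}
We do not claim an expansion like \eqref{expansion} for nonlinear $F$.
We also do not treat nonconvex operators, or the more general dependence on the slow variable allowed in \cite{CM,KL1,ST2}.
\end{rem}

Let us describe the proof of \eqref{rate}.
As in the method of Krylov \cite{Kr} and Barles, Jakobsen \cite{BJ} for numerical schemes, we mollify both $u$ and $u^\ep$ at a scale $\del$, and use the fact that averages of subsolutions of a concave equation are subsolutions.
This costs $\del^2$, so we need $\del\lesssim\sqrt\ep$.
Passing between \eqref{D-ep} and \eqref{D-0} with a smooth function $\psi$ costs $\ep|D^3\psi|$, and at this scale there is no bound on $D^3\psi$ uniform in $\ep$.

Two new steps overcome this.
In Lemma \ref{lem:gain}, we add to $\psi$ a weighted average of $\del^2|D^2\psi|^2$, in the spirit of Bernstein's method.
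This gains a term $\del^2|D^3\psi|^2$, which absorbs $\ep|D^3\psi|$ up to an error $\ep^2/\del^2$, and it requires no differentiation of the equation.
In Proposition \ref{prop:transfer}, we show that a mollification $\psi$ of $u^\ep$ is a subsolution of the effective equation with an error of the same form $\ep|D^3\psi|$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects estimates on correctors and solutions.
The two steps just described are carried out in Section \ref{sec:sub}, and Theorem \ref{thm:main1} is proved in Section \ref{sec:main1}.
Section \ref{sec:linear} contains the proofs of Theorem \ref{thm:main2}, Corollary \ref{cor:three}, and Proposition \ref{prop:sharp}.

\subsection*{Notations}
We write $\T^n=\R^n/\Z^n$, $\cS^n$ for the real symmetric $n\times n$ matrices, $I_n$ for the identity, and $|\cdot|$ for the Euclidean norm of a vector or tensor.
Set $d(x)={\rm dist}(x,\partial U)$ and $U_s=\{x\in U:d(x)>s\}$.
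For a ball $B$, let $\osc_1(w,B)$ be the minimum of $\|w-\ell\|_{L^\infty(B)}$ over affine functions $\ell$.
We fix an even function $\rho\in C_c^\infty(B_1)$ with $\rho\geq0$, $\int\rho=1$, and put $\rho_s=s^{-n}\rho(\cdot/s)$.
The Pucci operators $\cP^+(N)$ and $\cP^-(N)$ are the maximum and the minimum of $\tr(AN)$ over $\lam I_n\leq A\leq\Lam I_n$.
By (A1),
\[
\cP^-(N)\leq F(M+N,y)-F(M,y)\leq\cP^+(N)\qquad\text{ for all }M,N\in\cS^n.
\]
Unless a smaller dependence is stated, constants $C$ in Sections \ref{sec:prelim}--\ref{sec:main1} depend only on the quantities listed in Theorem \ref{thm:main1}(i).

\section{Estimates on correctors and solutions}\label{sec:prelim}

We use the following classical results.

\begin{itemize}
\item[(R1)] (Solvability; see \cite{Sa}, \cite[Chapter 8]{CC}, \cite{Ev}.)
Under (A1)--(A3), for H\"older continuous $f$, problem \eqref{D-ep} has a unique solution in $C^2(U)\cap C(\ol U)$.
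The corrector in \eqref{cell} is unique and has H\"older continuous second derivatives in $y$.

\item[(R2)] (Krylov--Safonov; see \cite[Chapter 4]{CC}.)
Let $q\in C^2(B_2)$, $q\geq0$, and $\cP^-(D^2q)\leq a$ for a constant $a\geq0$.
Then $\|q\|_{L^{p_0}(B_1)}\leq C(\inf_{B_1}q+a)$, where $p_0,C>0$ depend only on $n,\lam,\Lam$.
If also $\cP^+(D^2q)\geq-a$, then the same bound holds for $\sup_{B_1}q$ and for a H\"older norm of $q$ in $B_1$.

\item[(R3)] (Evans--Krylov; see \cite[Theorem 6.6]{CC} and \cite{Sa}.)
Let $G=G(M)$ satisfy (A1)--(A2).
If $G(0)=0$, then viscosity solutions of $G(D^2w)=0$ in $B_1$ satisfy $\|w\|_{C^{2,2\beta}(B_{1/2})}\leq C\|w\|_{L^\infty(B_1)}$, where $\beta\in(0,\frac12)$ and $C$ depend only on $n,\lam,\Lam$.
For any value of $G(0)$, the solution of $-G(D^2w)=f$ in $U$, $w=g$ on $\partial U$, is bounded in $C^2(\ol U)$ in terms of $n,\lam,\Lam,\al,U,|G(0)|$, $\|f\|_{C^{0,1}}$, and $\|g\|_{C^{2,\al}}$.
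\end{itemize}

The first lemma is well known. We include the proof to keep track of the constants.

\begin{lem}\label{lem:corrector}
The operator $\ol F$ satisfies {\rm(A1)--(A2)}, and $|\ol F(0)|\leq\|F(0,\cdot)\|_{L^\infty}$.
Moreover, with $C=C(n,\lam,\Lam)$,
\[
|v(y,M)-v(y,N)|\leq C|M-N|,\qquad |v(y,0)|\leq C\|F(0,\cdot)\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
Let $w\in C^2(\T^n)$.
Looking at the maximum and minimum points of $w-v(\cdot,M)$, we find
\[
\min_y F(M+D^2w(y),y)\leq\ol F(M)\leq\max_y F(M+D^2w(y),y).
\]
The claims on $\ol F$ follow by taking for $w$ a corrector, a convex combination of two correctors, and zero.

Next, $w=v(\cdot,M)-v(\cdot,N)$ satisfies $\cP^-(D^2w)\leq C|M-N|$ and $\cP^+(D^2w)\geq-C|M-N|$.
By (R2), applied to $w-\min w$ in $B_{2\sqrt n}$, we get $\max w-\min w\leq C|M-N|$.
As $w(0)=0$, this is the first estimate.
The same argument applies to $v(\cdot,0)$.
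\end{proof}

In particular, (R3) gives
\begin{equation}\label{u-C2}
\|u\|_{C^2(\ol U)}\leq C.
\end{equation}

The next lemma is a $C^{1,1}$ estimate at scales above $\ep$.
Estimates of this type are due to Kim, Lee \cite{KL2}, and the proof follows the compactness method of Avellaneda, Lin \cite{AvL}.
We give it because we need a constant independent of $L_0$ and $\gam$.

\begin{lem}\label{lem:C11}
Let $w\in C^2(B_R(x_0))$ be a bounded solution of $-F(D^2w,\frac x\ep)=f$ in $B_R(x_0)$, and set
\[
J=R^{-2}\osc_1(w,B_R(x_0))+\|F(0,\cdot)\|_{L^\infty}+\|f\|_{L^\infty}+R\|Df\|_{L^\infty}.
\]
Then $\osc_1(w,B_s(x_0))\leq CJs^2$ for $\ep\leq s\leq R$, where $C=C(n,\lam,\Lam)$.
\end{lem}

\begin{proof}
Let $\beta$ be as in (R3).

\medskip

\noindent{\bf Step 1.}
We show that there are $\theta,\eta_0\in(0,\frac12)$ and $C_0$, depending only on $n,\lam,\Lam$, with the following property.
Let $G$ satisfy (A1)--(A3) and $G(0,\cdot)=0$, and let $v_G$ be its corrector.
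If $\eta\leq\eta_0$, and $W\in C^2(B_1)$ satisfies $|W|\leq1$ and $|G(D^2W,\frac x\eta)|\leq\eta_0$, then there is a quadratic polynomial $P$ with
\begin{equation}\label{one-step}
|D^2P|\leq C_0,\quad \ol G(D^2P)=0,\quad \left\|W-P-\eta^2v_G\left(\tfrac\cdot\eta,D^2P\right)\right\|_{L^\infty(B_\theta)}\leq\theta^{2+\beta}.
\end{equation}

Consider sequences $G_k,\eta_k,W_k$ satisfying these hypotheses with $1/k$ in place of $\eta_0$.
By Lemma \ref{lem:corrector} and (R2), along a subsequence, $\ol G_k\to G_\infty$ and $W_k\to W_\infty$ locally uniformly.
Here $G_\infty$ satisfies (A1)--(A2) and $G_\infty(0)=0$.
Suppose that $Q$ is a quadratic polynomial and $W_\infty-Q$ has a strict local maximum.
Then $W_k-Q-\eta_k^2v_{G_k}(\cdot/\eta_k,D^2Q)$ has a local maximum for large $k$, and so $\ol G_k(D^2Q)\geq-1/k$.
Minima are treated in the same way.
Thus $G_\infty(D^2W_\infty)=0$ in the viscosity sense.

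By (R3), the quadratic Taylor polynomial $P_\infty$ of $W_\infty$ at $0$ satisfies $|D^2P_\infty|\leq C_1$, $G_\infty(D^2P_\infty)=0$, and $|W_\infty-P_\infty|\leq C_1|x|^{2+2\beta}$ in $B_{1/2}$, with $C_1=C_1(n,\lam,\Lam)$.
Fix $C_0=C_1+1$ and $\theta$ with $C_1\theta^\beta\leq\frac12$.
By ellipticity, there are $t_k\to0$ with $\ol G_k(D^2P_\infty+2t_kI_n)=0$.
Then $P_\infty+t_k|x|^2$ satisfies \eqref{one-step} for large $k$.
So there is no sequence of counterexamples, and a suitable $\eta_0$ exists.

\medskip

\noindent{\bf Step 2.}
After translating $F$ in $y$, we may assume $x_0=0$. We may also assume $J>0$.
Put $R_k=\theta^kR$ and $J_k=C_2\theta^{k\beta}J$, with $C_2\geq1/\eta_0$ large.
We construct quadratic polynomials $P_k$, with Hessians $M_k$, such that
\begin{equation}\label{induction}
\ol F(M_k)=-f(0),\qquad \left|w-P_k-\ep^2v\left(\tfrac\cdot\ep,M_k\right)\right|\leq J_kR_k^2\quad\text{ in }B_{R_k}.
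\end{equation}
Let $M_0$ be the multiple of $I_n$ with $\ol F(M_0)=-f(0)$, so that $|M_0|\leq CJ$.
Let $P_0$ be $\frac12M_0x\cdot x$ plus a best affine approximation of $w$ in $B_R$.
Then \eqref{induction} holds for $k=0$ if $C_2$ is large.

Assume \eqref{induction} and $\eta:=\ep/R_k\leq\eta_0$.
Define
\begin{align*}
W(x)&=(J_kR_k^2)^{-1}\left(w-P_k-\ep^2v\left(\tfrac\cdot\ep,M_k\right)\right)(R_kx),\\
G(N,y)&=J_k^{-1}\left[F\left(M_k+D_y^2v(y,M_k)+J_kN,y\right)+f(0)\right].
\end{align*}
Then $G$ satisfies (A1)--(A3), with other $L_0,\gam$, and $G(0,\cdot)=0$.
Moreover,
\[
\ol G(N)=\frac{\ol F(M_k+J_kN)+f(0)}{J_k},\qquad v_G(\cdot,N)=\frac{v(\cdot,M_k+J_kN)-v(\cdot,M_k)}{J_k},
\]
and $|G(D^2W,\frac x\eta)|\leq R_k\|Df\|_{L^\infty}/J_k\leq\eta_0$ in $B_1$.
With $P$ from Step 1, the polynomial $P_{k+1}=P_k+J_kR_k^2P(\cdot/R_k)$ satisfies \eqref{induction} for $k+1$, and $|M_{k+1}-M_k|\leq C_0J_k$.

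Hence $|M_k|\leq CJ$ and $\osc_1(w,B_{R_k})\leq CJ(R_k^2+\ep^2)$ for all $k$ reached by the construction.
Take the largest such $k$ with $R_k\geq s$.
Either $\theta R_k<s$ or $\eta_0R_k<\ep\leq s$.
In both cases $R_k\leq Cs$, and the lemma follows.
\end{proof}

We also need a quantitative form of the perturbed test function method of \cite{Ev} which does not differentiate the corrector in $M$.

\begin{lem}\label{lem:test}
Let $\ol B_\ep(x_0)\subset U$ and $\phi\in C^4(\ol B_\ep(x_0))$.
Assume that $\phi(x)+\ep^2v(\frac x\ep,D^2\phi(x))-u^\ep(x)$ attains its maximum over $\ol B_\ep(x_0)$ at $x_0$.
Then
\[
\ol F(D^2\phi(x_0))+f(x_0)\leq C_*\left(\ep|D^3\phi(x_0)|+\ep^2\|D^4\phi\|_{L^\infty(B_\ep(x_0))}+\ep\right),
\]
where $C_*$ depends only on $n,\lam,\Lam$, and $\|Df\|_{L^\infty}$.
\end{lem}

\begin{proof}
Let $m$ be the expression in parentheses, and let $M=D^2\phi(x_0)$.
Then $|D^2\phi-M|\leq m$ in $\ol B_\ep(x_0)$.
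By Lemma \ref{lem:corrector}, replacing $D^2\phi(x)$ by $M$ in the corrector changes our function by at most $C\ep^2m$, and does not change it at $x_0$.
So, for $C_1$ large,
\[
\phi(x)+\ep^2v\left(\tfrac x\ep,M\right)-u^\ep(x)-C_1m|x-x_0|^2
\]
is smaller on $\partial B_\ep(x_0)$ than at $x_0$, and has an interior maximum point $x_1$.
There, $D^2u^\ep\geq M+D_y^2v(\frac{x_1}\ep,M)-CmI_n$.
Hence $-f(x_1)\geq\ol F(M)-Cm$, and it remains to use $|f(x_1)-f(x_0)|\leq C\ep$.
\end{proof}

\section{Analysis on subsolutions of the effective equation}\label{sec:sub}

In this section, $K\geq1$ and $\del\in[\sqrt n\,\ep,1]$ are parameters on which the constants do not depend, and
\begin{equation}\label{sigma}
\sig=\ep+\del^2+\frac{K\ep^2}{\del^2}.
\end{equation}
Since $f\in C^{1,1}(\ol U)$, every probability measure $\mu$ on $\ol B_{2\del}$ with mean zero satisfies
\begin{equation}\label{f-average}
\int f(x+\xi)\,d\mu(\xi)\leq f(x)+C\del^2\qquad\text{ for }x\in U_{2\del}.
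\end{equation}

\subsection{Reversing the sign of the third order error}

\begin{lem}\label{lem:gain}
Let $L\geq1$ and $\psi\in C^\infty(U_{3\del})$.
Assume that, in $U_{3\del}$,
\[
|D^j\psi|\leq K\del^{2-j}\quad(j=2,3,4),\qquad \ol F(D^2\psi)+f\geq-L\ep|D^3\psi|-L\sig.
\]
Then, there exists $\phi\in C^\infty(U_{4\del})$ such that, in $U_{4\del}$,
\begin{gather}
|\phi-\psi|\leq CK\del^2,\qquad |D^2\phi|+\del^2|D^4\phi|\leq CK,\label{gain-1}\\
\ol F(D^2\phi)+f\geq L\ep|D^3\phi|-CL^2\sig.\label{gain-2}
\end{gather}
The constant $C$ does not depend on $L$.
\end{lem}

\begin{proof}
As $\rho$ is nonnegative with bounded second derivatives, $|D\rho|^2\leq C\rho$.
Therefore,
\begin{equation}\label{rho}
\rho^2+|D(\rho^2)|+|D^2(\rho^2)|\leq C\rho.
\end{equation}
For a small $\kappa=\kappa(n)>0$, define
\[
\phi(x)=\int\rho(\xi)\psi(x+\del\xi)\,d\xi+\frac{\kappa\del^2}{2K}\int\rho(\xi)^2|D^2\psi(x+\del\xi)|^2\,d\xi.
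\]
In the integrals below, $\psi$ and its derivatives are evaluated at $x+\del\xi$, so that $\del\,\partial_{x_i}$ acts on them as $\partial_{\xi_i}$.
The bounds \eqref{gain-1} follow from the evenness of $\rho$, and from moving all derivatives onto $\rho^2$ in the second integral.

Let $\omega(x)=\left(\int\rho^2|D^3\psi|^2\,d\xi\right)^{1/2}$.
Moving only two derivatives onto $\rho^2$, and using \eqref{rho}, $|D^2\psi|\leq K$, and the Cauchy--Schwarz inequality on $B_1$, we get
\begin{equation}\label{third}
|D^3\phi(x)|\leq C\int\rho|D^3\psi|\,d\xi\leq C\omega(x).
\end{equation}

Next, we compute
\[
\phi_{x_ix_j}(x)=\int\rho\,\psi_{x_ix_j}\,d\xi+\frac{\kappa\del^2}{K}\int\rho^2\psi_{x_kx_l}\psi_{x_ix_jx_kx_l}\,d\xi+N_{ij}(x),
\]
where
\[
N_{ij}(x)=\frac{\kappa\del^2}{K}\int\rho^2\psi_{x_ix_kx_l}\psi_{x_jx_kx_l}\,d\xi.
\]
The matrix $N$ is nonnegative, and $\tr N=\kappa\del^2\omega^2/K$.
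Integrating by parts twice in the middle term gives
\[
D^2\phi(x)=\int\mu_x(\xi)D^2\psi\,d\xi+N(x),\qquad \mu_x=\rho+\frac\kappa K\,\partial_{\xi_k}\partial_{\xi_l}\left(\rho^2\psi_{x_kx_l}\right).
\]
By \eqref{rho} and the bounds on $\psi$, we have $|\mu_x-\rho|\leq C\kappa\rho$.
Fix $\kappa$ so that $0\leq\mu_x\leq2\rho$.
Since $\mu_x-\rho$ is a sum of second derivatives of compactly supported functions, $\mu_x$ is a probability density with mean zero.

We now use the ellipticity and concavity of $\ol F$, and then \eqref{f-average} and \eqref{third}, to obtain
\begin{align*}
\ol F(D^2\phi(x))&\geq\int\mu_x\ol F(D^2\psi)\,d\xi+\frac{\lam\kappa\del^2}{K}\omega^2\\
&\geq-f(x)-CL\sig+L\ep|D^3\phi(x)|-CL\ep\omega+\frac{\lam\kappa\del^2}{K}\omega^2.
\end{align*}
The sum of the last two terms is at least $-CL^2K\ep^2/\del^2$, which proves \eqref{gain-2}.
\end{proof}

\subsection{Mollifications of $u^\ep$}

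We begin with a lemma on functions of a slow variable $t$ and a periodic variable $y$.
Its conclusion is independent of $T$, although $Z_1$ may be as large as $T$.

\begin{lem}\label{lem:two-scale}
Let $T\geq1$, $b\in\R$, $Z_0\in C(\T^n)$, $Z_1\in C(\T^n,\R^n)$, and $Z:\ol B_T\times\T^n\to\R$.
Assume that $Z^y(t):=Z(t,y+t)$ belongs to $C^2(\ol B_T)$ for each $y$, and that, for all $(t,y)\in\ol B_T\times\T^n$,
\begin{gather}
\cP^+(D^2Z^y(t))\geq b-|t|,\label{Z-1}\\
|Z(t,y)-Z_0(y)-t\cdot Z_1(y)|\leq(1+|t|)^4,\label{Z-2}
\end{gather}
and $|Z_1(y)|\leq T$.
Then $b\leq C(n,\lam,\Lam)$.
\end{lem}

\begin{proof}
We may assume $b\geq0$.
The function
\[
m(t)=\max_{y\in\T^n}\left(Z_0(y)+t\cdot Z_1(y)\right),\qquad t\in\R^n,
\]
is convex and $T$-Lipschitz.
Let $\ell$ be an affine function supporting $m$ at $0$.
Subtracting $\ell(t)$, $\ell(0)$, $D\ell$ from $Z$, $Z_0$, $Z_1$, respectively, preserves \eqref{Z-1} and \eqref{Z-2}.
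So we may assume $0\leq m(t)\leq2T|t|$; the bound on $Z_1$ is not used again.
Write $N(R)=\max_{\ol B_R}m$.

\medskip

\noindent{\bf Step 1.}
We claim that
\begin{equation}\label{N-decay}
N(R)\leq C_1\left(\frac{N(4R)}{R}+R^4\right)\qquad\text{ if }2\sqrt n\leq R\leq\frac T4.
\end{equation}
Let $a=N(4R)/R+R^4$.
By convexity, $m$ is $a$-Lipschitz in $\ol B_{2R}$.
Fix $t_0\in\ol B_R$, and let $y_0$ be a maximizer in the definition of $m(t_0)$.
By \eqref{Z-2}, for $C_2$ large, the function
\[
q(t)=m(t_0)+C_2a-Z(t,y_0+t-t_0)
\]
is nonnegative in $B_{2\sqrt n}(t_0)\subset B_{2R}$, and $q(t_0)\leq Ca$.
By \eqref{Z-1}, $\cP^-(D^2q)\leq2R\leq a$ in this ball.
The weak Harnack inequality in (R2) and Chebyshev's inequality show that $q\leq Ca$ in $B_{\sqrt n}(t_0)$, outside a set of measure at most $\frac14$.

The map $t\mapsto y_0+t-t_0$ takes $t_0+[0,1)^n\subset B_{\sqrt n}(t_0)$ onto $\T^n$ and preserves measure.
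Using \eqref{Z-2} again, we conclude that, for all $y$ in a subset of $\T^n$ of measure at least $\frac34$, there is $t^+\in B_{\sqrt n}(t_0)$ with
\[
Z_0(y)+t^+\cdot Z_1(y)\geq m(t_0)-Ca.
\]
The same holds for $-t_0$, with points $t^-\in B_{\sqrt n}(-t_0)$.
Take $y$ in both subsets and add the two inequalities.
As $|t^++t^-|\leq2\sqrt n$ and $m(0)=0$,
\[
m(t_0)+m(-t_0)-Ca\leq2m\left(\frac{t^++t^-}{2}\right)\leq2\sqrt n\,a.
\]
Since $m(-t_0)\geq0$, this proves \eqref{N-decay}.

\medskip

\noindent{\bf Step 2.}
Let $R_1=\max\{2\sqrt n,2\cdot4^4C_1\}$ and $S=\sup_{R\geq R_1}R^{-4}N(R)<\infty$.
If $R_1\leq R\leq T/4$, then \eqref{N-decay} gives $R^{-4}N(R)\leq S/2+C_1$.
If $R\geq R_1$ and $R>T/4$, then $N(R)\leq2TR\leq8R^4$.
Hence $S\leq\max\{2C_1,8\}$, and so $m\leq C$ in $\ol B_1$.

Let $y_0$ be a maximizer for $m(0)$.
By \eqref{Z-2}, $Z^{y_0}(0)\geq-1$ and $Z^{y_0}\leq C$ in $\ol B_1$.
Thus $Z^{y_0}(t)-C_3|t|^2$ has an interior maximum in $B_1$ for $C_3$ large.
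At that point, \eqref{Z-1} yields $b-1\leq2n\Lam C_3$.
\end{proof}

The equation for $u^\ep$ is invariant only under translations in $\ep\Z^n$.
Caffarelli, Li \cite{CL} combined such translations with concavity in the form of second differences.
Here we average over them, and use Lemma \ref{lem:two-scale} to pass from these averages to the ordinary mollification.

\begin{prop}\label{prop:transfer}
Assume that
\begin{equation}\label{flat}
\osc_1(u^\ep,B_s(x))\leq Ks^2\qquad\text{ for all }x\in U_\del,\ \ep\leq s\leq\del.
\end{equation}
Then $\psi=\rho_\del*u^\ep$ satisfies
\begin{gather}
|\psi-u^\ep|\leq CK\del^2,\qquad|D^j\psi|\leq CK\del^{2-j}\quad(j=2,3,4)\qquad\text{ in }U_\del,\label{psi-1}\\
\ol F(D^2\psi)+f\geq-C\ep|D^3\psi|-C\sig\qquad\text{ in }U_{3\del}.\label{psi-2}
\end{gather}
\end{prop}

\begin{proof}
Convolution with $\rho_\del$ preserves affine functions, so \eqref{psi-1} follows from \eqref{flat} with $s=\del$.

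\medskip

\noindent{\bf Step 1.}
Let $\chi(t)=\prod_{i=1}^n\max\{1-|t_i|,0\}$.
For $y\in\R^n$ and $x\in U_\del$, let
\[
I_y(x)=\sum_{p\in y+\Z^n}\chi\left(\tfrac x\ep-p\right)u^\ep(\ep p)
\]
be the multilinear interpolant of $u^\ep$ on the lattice $\ep(y+\Z^n)$.
The weights are nonnegative, reproduce affine functions, and vanish unless $|\ep p-x|<\sqrt n\,\ep\leq\del$.
Hence \eqref{flat} gives $|I_y-u^\ep|\leq2nK\ep^2$ in $U_\del$.

For $x\in U_{2\del}$, set
\[
W(x,y)=(\rho_\del*I_y)(x),\qquad V(x,y)=\ep^{-2}\left(W(x,y)-\psi(x)\right).
\]
These functions and their $x$-derivatives are continuous and periodic in $y$, and
\begin{equation}\label{V-bound}
|D_x^jV|\leq CK\del^{-j}\qquad(j=0,1,2).
\end{equation}
With $\zeta=\rho_{\del/\ep}*\chi$, we have $W(x,y)=\sum_{p\in y+\Z^n}\zeta(\frac x\ep-p)u^\ep(\ep p)$.
Therefore,
\[
W^y(x):=W\left(x,y+\tfrac x\ep\right)=\sum_{p\in y+\Z^n}\zeta(-p)\,u^\ep(x+\ep p).
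\]
The weights $\zeta(-p)$ do not depend on $x$.
They are nonnegative, vanish for $|\ep p|\geq2\del$, and satisfy $\sum_p\zeta(-p)=1$ and $\sum_p\zeta(-p)p=0$, because interpolation and mollification both preserve affine functions.
By periodicity, $F(D^2u^\ep(x+\ep p),y+\frac x\ep)=-f(x+\ep p)$ for each $p$ in the sum.
So (A2) and \eqref{f-average} give
\begin{equation}\label{W-sub}
F\left(D^2W^y(x),y+\tfrac x\ep\right)\geq-f(x)-C\del^2\qquad\text{ for }x\in U_{2\del},\ y\in\R^n.
\end{equation}

\medskip

\noindent{\bf Step 2.}
Fix $x_0\in U_{3\del}$.
Let $P$ be the quadratic Taylor polynomial of $\psi$ at $x_0$, $M=D^2\psi(x_0)$, and $T=\del/\ep$.
For $|t|\leq T$, define
\begin{align*}
Z(t,y)&=\ep^{-2}\left(W(x_0+\ep t,y)-P(x_0+\ep t)\right)-v(y,M)\\
&=V(x_0+\ep t,y)-v(y,M)+\ep^{-2}(\psi-P)(x_0+\ep t).
\end{align*}
The Hessian of $Z^y(t)=Z(t,y+t)$ is $D^2W^{y-x_0/\ep}(x_0+\ep t)-M-D_y^2v(y+t,M)$.
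By \eqref{W-sub} and \eqref{cell},
\[
\cP^+(D^2Z^y(t))\geq-\ol F(M)-f(x_0)-C\del^2-C\ep|t|.
\]
Let $Z_0=V(x_0,\cdot)-v(\cdot,M)$ and $Z_1=\ep D_xV(x_0,\cdot)$.
By \eqref{V-bound}, \eqref{psi-1}, and Taylor's formula, $|Z_1|\leq CK\ep^2\del^{-2}T$ and
\[
|Z-Z_0-t\cdot Z_1|\leq C\frac{K\ep^2}{\del^2}\left(|t|^2+|t|^4\right)+\ep|D^3\psi(x_0)||t|^3.
\]
Thus Lemma \ref{lem:two-scale} applies to $Z/\theta$, where $\theta=C(\ep|D^3\psi(x_0)|+\sig)$ with $C$ large.
It gives $-\ol F(M)-f(x_0)-C\del^2\leq C\theta$, which is \eqref{psi-2}.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:main1}

\begin{proof}[Proof of Theorem \ref{thm:main1}(i)]
Let $w=u^\ep-u$ and $E=\|w\|_{L^\infty(U)}$.
We may assume $E>0$.
The scale $\del$ will be a small multiple of $\sqrt E$.

\medskip

\noindent{\bf Step 1.}
We first estimate $w$ near $\partial U$.
By \eqref{u-C2}, $\cP^+(\pm D^2w)\geq-C$ in $U$, so $E\leq C$ by the maximum principle.
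Set $R=c_0\sqrt E$.
Here the constant $c_0>0$ is so small that $R\leq1$, $d$ is $C^2$ in $\{0<d\leq R\}$, and $n\Lam R|D^2d|\leq\lam/2$ there.
In this strip,
\[
\cP^+\left(D^2(2Rd-d^2)\right)\leq-2\lam+2n\Lam R|D^2d|\leq-\lam.
\]
Also, $w=0$ on $\partial U$, and $|w|\leq c_0^{-2}R^2$ in $U$.
Comparing $\pm w$ with $C(2Rd-d^2)$ in the strip, we get
\begin{equation}\label{boundary}
|w|\leq CR\min\{d,R\}\qquad\text{ in }U.
\end{equation}

\medskip

\noindent{\bf Step 2.}
Let $\del=\tau R$, where $\tau\in(0,1)$ is a constant to be fixed in Step 5.
Until then, the constants $C$ do not depend on $\tau$.
If $\del<\sqrt n\,\ep$, then $E\leq C\tau^{-2}\ep^2$, and we are done.
So assume $\del\geq\sqrt n\,\ep$.

For $x\in U_\del$, put $R'=\min\{d(x),R\}\geq\del$.
By \eqref{u-C2} and \eqref{boundary},
\[
(R')^{-2}\osc_1(u^\ep,B_{R'}(x))\leq C+CR/R'\leq C/\tau.
\]
By Lemma \ref{lem:C11}, \eqref{flat} holds with $K=C/\tau$, where $C\geq1$.
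Define $\sig$ by \eqref{sigma}.
As $R\del\leq K\del^2$, \eqref{boundary} also gives
\begin{equation}\label{layer}
|w|\leq CK\del^2\qquad\text{ in }U\setminus U_{6\del}.
\end{equation}
In the next two steps we prove that
\begin{equation}\label{E-bound}
E\leq C(K\del^2+\sig).
\end{equation}
By \eqref{layer}, we may assume that $U_{6\del}$ contains a point $\bar x$.
Lemma \ref{lem:gain} will be applied with $CK$ in place of $K$, which changes $\sig$ by at most a constant factor.

\medskip

\noindent{\bf Step 3.}
We bound $u^\ep-u$ from above.
By Proposition \ref{prop:transfer}, Lemma \ref{lem:gain} applies to $\psi=\rho_\del*u^\ep$ with $L=C$.
Let $\phi$ be the resulting function, and let $\Phi=\phi+C_1\sig|x-\bar x|^2$.
For $C_1$ large, in $U_{4\del}$,
\[
\ol F(D^2\Phi)>-f=\ol F(D^2u),\qquad|\Phi-u^\ep|\leq C(K\del^2+\sig).
\]
So $\Phi-u$ attains its maximum over $\ol{U_{5\del}}$ on $\partial U_{5\del}$.
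By \eqref{layer}, $u^\ep-u\leq C(K\del^2+\sig)$ in $U$.

\medskip

\noindent{\bf Step 4.}
We bound $u-u^\ep$ from above.
Now let $\psi=\rho_\del*u$.
By \eqref{u-C2}, the concavity of $\ol F$, and \eqref{f-average}, in $U_{3\del}$,
\[
|\psi-u|\leq C\del^2,\qquad|D^j\psi|\leq C\del^{2-j}\quad(j=2,3,4),\qquad\ol F(D^2\psi)+f\geq-C\del^2.
\]
Apply Lemma \ref{lem:gain} with a large constant $L\geq C_*$, where $C_*$ is from Lemma \ref{lem:test}.
Let $\phi$ be the resulting function, and let $\Phi=\phi+C_2\sig|x-\bar x|^2$.
Let $x_0$ be a maximum point over $\ol{U_{5\del}}$ of
\[
\Phi(x)+\ep^2v\left(\tfrac x\ep,D^2\Phi(x)\right)-u^\ep(x).
\]
If $x_0\in U_{6\del}$, then \eqref{gain-2}, Lemma \ref{lem:test}, and \eqref{gain-1} give
\[
L\ep|D^3\phi(x_0)|-C\sig+2n\lam C_2\sig\leq\ol F(D^2\Phi(x_0))+f(x_0)\leq C_*\ep|D^3\phi(x_0)|+C\sig,
\]
with $C$ independent of $C_2$.
Fix $C_2$ so large that this is impossible.
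Then $d(x_0)\leq6\del$.

Since $\sig\leq3K$, we have $|D^2\Phi|\leq CK$.
By Lemma \ref{lem:corrector}, the corrector term is thus bounded by $CK\ep^2\leq CK\del^2$.
Also, $|\Phi-u|\leq C(K\del^2+\sig)$.
Hence \eqref{layer} yields $u-u^\ep\leq C(K\del^2+\sig)$ in $U$, and \eqref{E-bound} is proved.

\medskip

\noindent{\bf Step 5.}
Insert $K=C/\tau$ and $\del^2=c_0^2\tau^2E$ in \eqref{E-bound} to get
\[
E\leq C_3\left(\tau E+\ep+\frac{\ep^2}{\tau^3E}\right),
\]
with $C_3\geq1$ independent of $\tau$.
Choose $\tau=1/(2C_3)$.
Then $E^2\leq C(\ep E+\ep^2)$, and therefore $E\leq C\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}(ii)]
The first claim follows from uniqueness for \eqref{D-ep}.
For the second, suppose that $\ep_k^{-2}\|u^{\ep_k}-u\|_{L^\infty(U)}\to0$ for some $\ep_k\to0$.
Fix $x_0\in U$, choose $x_k\in\ep_k\Z^n$ with $x_k\to x_0$, and set
\begin{equation}\label{blow-up}
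w_k(y)=\ep_k^{-2}(u^{\ep_k}-u)(x_k+\ep_ky).
\end{equation}
Then $w_k\to0$ locally uniformly in $\R^n$, and
\[
F\left(D^2u(x_k+\ep_ky)+D^2w_k(y),y\right)=-f(x_k+\ep_ky).
\]
Given $y_0\in\R^n$ and $t>0$, the functions $w_k-t|y-y_0|^2$ have local maximum points converging to $y_0$.
Hence $F(D^2u(x_0)+2tI_n,y_0)\geq-f(x_0)$.
Similarly, $F(D^2u(x_0)-2tI_n,y_0)\leq-f(x_0)$.
Letting $t\to0$, we get $-F(D^2u(x_0),y_0)=f(x_0)$ for all $x_0,y_0$.
\end{proof}

\section{The $O(\ep^2)$ remainder for linear equations}\label{sec:linear}

In this section, $F(M,y)=a_{ij}(y)M_{ij}$, and we write $\mathcal L^\ep w=a_{ij}(\frac x\ep)w_{x_ix_j}$.
Until the end of the proof of Theorem \ref{thm:main2}, constants depend only on $n,\lam,\Lam,\al,U$.
As in \cite{GTY,ST1}, the Fredholm alternative provides $p^{jkl}\in C^2(\T^n)$ with
\[
-a_{im}p^{jkl}_{y_iy_m}=a_{ij}v^{kl}_{y_i}-c^{kl}_j\quad\text{ in }\T^n,\qquad\min_{\T^n}p^{jkl}=0.
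\]
Although we have no uniform pointwise bound on $Dv^{kl}$, the following holds.

\begin{lem}\label{lem:p}
We have $|v^{kl}|+|c^{kl}_j|+|p^{jkl}|\leq C(n,\lam,\Lam)$.
\end{lem}

\begin{proof}
The bound on $v^{kl}$ is in Lemma \ref{lem:corrector}.
For $\bar y\in\R^n$, the function $q(y)=(y_j-\bar y_j)v^{kl}(y)+2p^{jkl}(y)$ satisfies
\[
a_{im}q_{y_iy_m}=(y_j-\bar y_j)(\ol a_{kl}-a_{kl})+2c^{kl}_j,
\]
since the terms containing $Dv^{kl}$ cancel.
If $\bar y$ maximizes $p^{jkl}$, then $q-(\|v^{kl}\|_{L^\infty}+1)|y-\bar y|^2$ has an interior maximum in $B_1(\bar y)$.
This gives $c^{kl}_j\leq C$.
A minimum point of $p^{jkl}$ gives $c^{kl}_j\geq-C$ in the same way.

Finally, let $p^{jkl}(\bar y)=0$.
Then $q(\bar y)=0$, while $q\geq-C$ and $|a_{im}q_{y_iy_m}|\leq C$ in $B_{2\sqrt n}(\bar y)$.
By (R2), $q\leq C$ in $B_{\sqrt n}(\bar y)$, and so $p^{jkl}\leq C$.
\end{proof}

\begin{lem}\label{lem:barrier}
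Let $\Theta\geq0$ be H\"older continuous on $\ol U$, and set
\[
H=\ep^2\Theta+\ep^2(d+\ep)^{\al-2}+\ep^3(d+\ep)^{-3}.
\]
The solution $b\in C^2(U)\cap C(\ol U)$ of $\mathcal L^\ep b=H$ in $U$, $b=0$ on $\partial U$, satisfies
\[
-C\ep^2\left(1+\|\Theta\|_{L^n(U)}\right)\leq b\leq0.
\]
\end{lem}

\begin{proof}
The upper bound is the maximum principle.
For $t\geq0$, let
\[
\Gamma(t)=\frac{\ep^2(t+\ep)^\al}{\al(1-\al)}-\frac{\ep^3}{2(t+\ep)}.
\]
Then $H=\ep^2\Theta-\Gamma''(d)$ and $0<\Gamma'(t)\leq-C(t+\ep)\Gamma''(t)$.
Take $\tilde d\in C^2(\ol U)$, positive in $U$ and equal to $d$ near $\partial U$.
For a small constant $d_1>0$, we have $\mathcal L^\ep\Gamma(\tilde d)\leq\lam\Gamma''(d)+C\Gamma'(d)\leq\frac\lam2\Gamma''(d)$ where $d+\ep\leq d_1$.
Elsewhere, $|\mathcal L^\ep\Gamma(\tilde d)|+|\Gamma''(d)|\leq C\ep^2$.
Thus,
\[
\mathcal L^\ep\left(b+\tfrac2\lam\Gamma(\tilde d)\right)\leq\ep^2\Theta+C\ep^2\qquad\text{ in }U.
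\]
As $|\Gamma(\tilde d)|\leq C\ep^2$, the lower bound follows from the Aleksandrov--Bakelman--Pucci estimate \cite[Theorem 9.1]{GT}.
\end{proof}

We now mollify the effective solution at scale $\ep$, a familiar device (see, e.g., \cite{JLTT2}), and argue at a maximum point as in Lemma \ref{lem:test}.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By linearity, we may assume $\|f\|_{W^{2,n}}+\|g\|_{C^{2,\al}}\leq1$.

\medskip

\noindent{\bf Step 1.}
We estimate $u$ and $z$.
As $W^{2,n}(U)\subset C^{0,\al}(\ol U)$, Schauder theory gives $\|u\|_{C^{2,\al}(\ol U)}\leq C$.
By Lemma \ref{lem:p}, $h$ is then the divergence of a vector field bounded in $C^{0,\al}(\ol U)$.
So $\|z\|_{C^{1,\al}(\ol U)}\leq C$ by \cite[Theorems 8.33 and 8.34]{GT}.
Extend $f,u,z$ to $\R^n$, with support in a fixed ball and with comparable norms.

Newtonian potentials and the Calder\'on--Zygmund estimate give $u_1$ with $-\ol a_{ij}(u_1)_{x_ix_j}=f$ in $U$ and $\|u_1\|_{W^{4,n}(U)}\leq C$.
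In the same way, they give $z_1$ with $\ol a_{ij}(z_1)_{x_ix_j}=c^{kl}_j(u_1)_{x_jx_kx_l}$ in $U$ and $\|z_1\|_{W^{3,n}(U)}\leq C$.
The functions $u_2=u-u_1$ and $z_2=z-z_1$ are bounded in $C^{2,\al}(\ol U)$ and $C^{1,\al}(\ol U)$, respectively, and
\[
\ol a_{ij}(u_2)_{x_ix_j}=0,\qquad\ol a_{ij}(z_2)_{x_ix_j}=c^{kl}_j(u_2)_{x_jx_kx_l}\qquad\text{ in }U.
\]
Subtract their Taylor polynomials at $x$, of degrees two and one, and apply interior derivative estimates in $B_{d(x)/2}(x)$.
This gives $|D^ju_2|\leq C_jd^{2+\al-j}$ for $j\geq3$, and then $|D^3z_2|\leq Cd^{\al-2}$.
Hence there is $\Theta_0\geq0$ with
\begin{equation}\label{high}
|D^4u|+|D^3z|\leq\Theta_0+Cd^{\al-2}\quad\text{ in }U,\qquad\|\Theta_0\|_{L^n(\R^n)}\leq C.
\end{equation}
Set
\[
\Theta(x)=\ep^{-n}\int_{B_{3\ep}(x)}\Theta_0+\ep^{-2}|f-\rho_\ep*f|(x).
\]
This function is H\"older continuous.
Since $\rho$ is even and $f\in W^{2,n}(\R^n)$, we have $\|\Theta\|_{L^n}\leq C$.
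Let $H$ and $b$ be as in Lemma \ref{lem:barrier}, so that $|b|\leq C\ep^2$.

\medskip

\noindent{\bf Step 2.}
For a smooth function $\phi$, write
\[
\widehat\phi(x)=\phi(x)+\ep^2v^{kl}\left(\tfrac x\ep\right)\phi_{x_kx_l}(x)+2\ep^3p^{jkl}\left(\tfrac x\ep\right)\phi_{x_jx_kx_l}(x),
\]
and $\mathcal M\phi=\ol a_{ij}\phi_{x_ix_j}+2\ep c^{kl}_j\phi_{x_jx_kx_l}$.
The equations for $v^{kl}$ and $p^{jkl}$ show that
\begin{equation}\label{cubic}
\mathcal L^\ep\widehat P=\mathcal MP\qquad\text{ for every polynomial $P$ of degree at most three.}
\end{equation}
Take $\phi=\rho_\ep*(u-2\ep z)$.
Then $|D^2\phi|+\ep|D^3\phi|\leq C$, and by Lemma \ref{lem:p},
\begin{equation}\label{close}
|\widehat\phi-(u-2\ep z)|\leq C\ep^2\qquad\text{ on }\ol U.
\end{equation}
In $U_\ep$, equations \eqref{D-0} and \eqref{z-0} give
\[
\mathcal M\phi+f=f-\rho_\ep*f-4\ep^2c^{kl}_j\,\rho_\ep*z_{x_jx_kx_l}.
\]
For $x'\in U_\ep$, both $|D^4\phi(x')|$ and $|\rho_\ep*D^3z(x')|$ are at most $C\ep^{-n}\int_{B_\ep(x')}(|D^4u|+|D^3z|)$.
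So \eqref{high} implies that, for $x_0\in U_{4\ep}$ and $x\in B_\ep(x_0)$,
\begin{equation}\label{residual}
|\mathcal M\phi+f|(x)+\ep^2\left(1+\|D^4\phi\|_{L^\infty(B_\ep(x_0))}\right)\leq CH(x).
\end{equation}

\medskip

\noindent{\bf Step 3.}
For a large constant $N$, let $m$ be the maximum of $\widehat\phi-u^\ep+Nb$ over $\ol U$, attained at $x_0$.
The constants in this step do not depend on $N$.

Suppose first that $x_0\in U_{4\ep}$.
Let $P$ be the cubic Taylor polynomial of $\phi$ at $x_0$, and let $L=1+\|D^4\phi\|_{L^\infty(B_\ep(x_0))}$.
Then $|\widehat\phi-\widehat P|\leq C\ep^4L$ in $\ol B_\ep(x_0)$.
So, for $C_1$ large, $\widehat P-u^\ep+Nb-C_1\ep^2L|x-x_0|^2$ has an interior maximum point $x_1\in B_\ep(x_0)$.
By \eqref{cubic}, \eqref{residual}, and $|\mathcal M(P-\phi)(x_1)|\leq C\ep^2L$,
\[
0\geq\mathcal MP(x_1)+f(x_1)+NH(x_1)-C\ep^2L\geq(N-C)H(x_1).
\]
This is impossible for $N$ large.

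Thus $d(x_0)\leq4\ep$.
As $|z|\leq Cd$, \eqref{close} gives $|\widehat\phi-u|\leq C_2\ep^2$ on $\ol U\cap\ol B_\ep(x_0)$.
On this set, consider
\[
u-u^\ep+Nb-3C_2|x-x_0|^2.
\]
It is at least $m-C_2\ep^2$ at $x_0$, and at most $m-2C_2\ep^2$ where $|x-x_0|=\ep$.
So it attains its maximum at some $x_1\in\ol U\cap B_\ep(x_0)$.
If $x_1\in U$, then $0\geq NH(x_1)-C\geq6^{-3}N-C$, because $d(x_1)\leq5\ep$.
This is again impossible for $N$ large.
Hence $x_1\in\partial U$, where the function is nonpositive, and $m\leq C_2\ep^2$.

We have shown that $\widehat\phi-u^\ep\leq C\ep^2$.
By \eqref{close}, $u-2\ep z-u^\ep\leq C\ep^2$.
Replacing $(f,g)$ by $(-f,-g)$ gives the opposite bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
We have $h\equiv0$ if and only if $z\equiv0$.
So \eqref{expansion} gives the limit in (a) and the upper bound in (b).
The proof of Theorem \ref{thm:main1}(ii) uses only the continuity of $f$ and $D^2u$, and it gives the lower bound in (b) and the conclusion of (c).
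In case (c), \eqref{expansion} forces $z\equiv0$, so the three cases are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $a(y)=(1+\frac12\cos2\pi y_1)^{-1}$.
We take $A=aI_2$ in (a), and $A=\diag\{a,1\}$ in (b).
In both cases $r=1/a$, $\ol a_{ij}=\del_{ij}$, and $(a_{ij}r)_{y_i}=0$.
Hence all $c^{kl}_j$ vanish, as observed in \cite{GTY}.

\smallskip

(a) Let $f(x)=\sum_{m\geq1}m4^{-m}\cos(2\pi2^mx_1)$, which is in $C^{1,\beta}$ for all $\beta<1$.
For $\ep=2^{-k}$, we have $-\Delta(u^\ep-u)=\frac12f\cos(2\pi2^kx_1)$.
Test this with $\eta\in C_c^\infty(U)$ such that $\int\eta=1$.
All nonzero frequencies on the right are at least $2^{k-1}$, so
\[
-\int_U(u^\ep-u)\Delta\eta\,dx=\tfrac14k4^{-k}+O(8^{-k}).
\]
Thus $\ep^{-2}\|u^\ep-u\|_{L^\infty(U)}\to\infty$ along this sequence.

\smallskip

(b) Let $g$ be the boundary value of the harmonic function
\[
u(x)={\rm Im}\sum_{m\geq2}\frac{\zeta^m}{m^3\log m},\qquad\zeta=e^{i\pi/4}(x_1+ix_2).
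\]
A sine series with decreasing coefficients $b_m$ converges uniformly if $mb_m\to0$ (see \cite[Chapter V, \S1]{Zy}).
Hence $g\in C^2(\partial U)$.
For real $\zeta\to1^-$,
\[
u_{x_1x_1}=\sum_{m\geq2}\frac{(m-1)\zeta^{m-2}}{m^2\log m}\to+\infty.
\]
Suppose that $\|u^\ep-u\|_{L^\infty(U)}\leq N\ep^2$ for some $N>0$ and all small $\ep$.
Fix $x_0\in U$ with $u_{x_1x_1}(x_0)>0$.
The functions $w_k$ in \eqref{blow-up} satisfy $|w_k|\leq N$, and
\[
a_{ij}(w_k)_{y_iy_j}\to(1-a(y))u_{x_1x_1}(x_0)\geq\tfrac14u_{x_1x_1}(x_0)\qquad\text{ uniformly in }B_{1/8}.
\]
As $w_k-200N|y|^2$ has an interior maximum in $B_{1/8}$, we get $u_{x_1x_1}(x_0)\leq CN$, with $C$ independent of $x_0$.
This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvL}
M. Avellaneda, F.-H. Lin,
\emph{Compactness methods in the theory of homogenization II: Equations in non-divergence form},
Comm. Pure Appl. Math. 42 (1989), 139--172.

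\bibitem{BJ}
G. Barles, E. R. Jakobsen,
\emph{On the convergence rate of approximation schemes for Hamilton--Jacobi--Bellman equations},
M2AN Math. Model. Numer. Anal. 36 (2002), 33--54.

\bibitem{BLP}
A. Bensoussan, J.-L. Lions, G. Papanicolaou,
\emph{Asymptotic Analysis for Periodic Structures},
North-Holland, 1978.

\bibitem{CC}
L. A. Caffarelli, X. Cabr\'e,
\emph{Fully Nonlinear Elliptic Equations},
AMS Colloquium Publications 43, 1995.

\bibitem{CL}
L. A. Caffarelli, Y. Y. Li,
\emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.

\bibitem{CS}
L. A. Caffarelli, P. E. Souganidis,
\emph{Rates of convergence for the homogenization of fully nonlinear uniformly elliptic pde in random media},
Invent. Math. 180 (2010), 301--360.

\bibitem{CM}
F. Camilli, C. Marchi,
\emph{Rates of convergence in periodic homogenization of fully nonlinear uniformly elliptic PDEs},
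Nonlinearity 22 (2009), 1481--1498.

\bibitem{Ev}
L. C. Evans,
\emph{Periodic homogenisation of certain fully nonlinear partial differential equations},
Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

\bibitem{GT}
D. Gilbarg, N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Classics in Mathematics, Springer, 2001.

\bibitem{GST}
X. Guo, T. Sprekeler, H. V. Tran,
\emph{Characterizations of diffusion matrices in homogenization of elliptic equations in nondivergence-form},
Calc. Var. Partial Differential Equations 64 (2025); arXiv:2201.01974.

\bibitem{GTY}
X. Guo, H. V. Tran, Y. Yu,
\emph{Remarks on optimal rates of convergence in periodic homogenization of linear elliptic equations in non-divergence form},
Partial Differ. Equ. Appl. 1 (2020); arXiv:2001.01712.

\bibitem{JLTT1}
T. Jin, Y. Y. Li, H. V. Tran, X. Tu,
\emph{Optimal convergence rates in homogenization of Monge--Amp\`ere equations with periodic measures},
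arXiv:2610.03269.

\bibitem{JLTT2}
T. Jin, Y. Y. Li, H. V. Tran, X. Tu,
\emph{Quantitative homogenization of $k$-Hessian equations in periodic media},
arXiv:2611.20503.

\bibitem{KL1}
S. Kim, K.-A. Lee,
\emph{Higher order convergence rates in theory of homogenization: equations of non-divergence form},
Arch. Ration. Mech. Anal. 219 (2016), 1273--1304.

\bibitem{KL2}
S. Kim, K.-A. Lee,
\emph{Uniform estimates in periodic homogenization of fully nonlinear elliptic equations},
Arch. Ration. Mech. Anal. 243 (2022), 697--745.

\bibitem{Kr}
N. V. Krylov,
\emph{On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients},
Probab. Theory Related Fields 117 (2000), 1--16.

\bibitem{Ma}
C. Marchi,
\emph{Continuous dependence estimates for the ergodic problem of Bellman equation with an application to the rate of convergence for the homogenization problem},
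Calc. Var. Partial Differential Equations 51 (2014); arXiv:1301.4105.

\bibitem{Sa}
M. V. Safonov,
\emph{On the classical solution of nonlinear elliptic equations of second order},
Math. USSR-Izv. 33 (1989), 597--612.

\bibitem{Sp}
T. Sprekeler,
\emph{Homogenization of nondivergence-form elliptic equations with discontinuous coefficients and finite element approximation of the homogenized problem},
SIAM J. Numer. Anal. 62 (2024); arXiv:2305.19833.

\bibitem{ST1}
T. Sprekeler, H. V. Tran,
\emph{Optimal convergence rates for elliptic homogenization problems in nondivergence-form: analysis and numerical illustrations},
Multiscale Model. Simul. 19 (2021); arXiv:2009.11259.

\bibitem{ST2}
T. Sprekeler, H. V. Tran,
\emph{Analytical and numerical periodic homogenization of Hamilton--Jacobi--Bellman and Isaacs equations in a $W^{2,p}$ Cordes framework},
arXiv:2610.17142.

\bibitem{Zy}
A. Zygmund,
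\emph{Trigonometric Series}, Vol. I,
2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
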